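# A short proof of the Hele–Shaw limit of the Cahn–Hilliard equation with disparate mobilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kroemer and Laux proved that weak solutions of the Cahn–Hilliard equation with mobility $m(u)=u$ are precompact in the sharp interface limit, and that the limit is a weak solution of the Hele–Shaw flow if the energies converge. We give a short, elementary proof of the full theorem. The curvature equation follows from the Modica–Mortola inequality with $\nabla u$ replaced by $(I+s\nabla\xi)\nabla u$. Compactness follows from a single extraction of a weakly convergent sequence of truncated fluxes. The proof needs no moment bound, and it gives an explicit error estimate when the energies do not converge.

## 1. Introduction

### Known results

Let $W(r)=\frac14r^2(1-r)^2$ and $\sigma=\int_0^1\sqrt{2W}\,dr=\frac1{6\sqrt2}$. Glasner [G] showed formally that, as $\varepsilon\to0$, the Cahn–Hilliard equation
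$$
\partial_tu_\varepsilon+\operatorname{div}j_\varepsilon=0,\qquad j_\varepsilon=-u_\varepsilon\nabla\mu_\varepsilon,\qquad \mu_\varepsilon=-\varepsilon\Delta u_\varepsilon+\tfrac1\varepsilon W'(u_\varepsilon)
$$
converges to the Hele–Shaw flow with surface tension,
$$
j=-\nabla p,\ \ \operatorname{div}j=0\ \text{ in }\Omega(t),\qquad p=\sigma H,\ \ V=j\cdot\nu\ \text{ on }\partial\Omega(t).
$$
The rigorous statement is the main theorem of Kroemer and Laux [KL, Theorem 4.1]. Their proof has three parts.

1. **Densities.** The Benamou–Brenier formula gives Hölder continuity in the Wasserstein distance. The compactness theorem of Rossi and Savaré [RS] is then applied. Its coercivity hypothesis is checked by a Fréchet–Kolmogorov argument using second moments.
2. **Fluxes.** The limit is obtained as a measure. It is placed in $L^2$ by lower semicontinuity of the jointly convex functional $\iint|j|^2/u$.
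3. **Curvature.** Following Luckhaus–Modica [LM] and Laux–Simon [LS], they localize the energy convergence, prove equipartition of energy, prove convergence of a tilt excess, and approximate the limiting normal by smooth fields.

Elbar and Poiatti [EP] extended the theorem to anisotropic energies on the torus. They give two proofs of the curvature equation, one by a Reshetnyak continuity theorem and one by tilt excess. Analogous conditional limits for Keller–Segel systems are proved in [KMW, M, JM]. In [KMW], compactness comes from an Aubin–Lions-type lemma. All proofs of the curvature equation for the present model that I know of go through equipartition of energy and either Reshetnyak's continuity theorem or a tilt-excess argument.

### What is new

The contribution is the proof, which rests on two observations.

**The lower bound for the energy already implies the curvature equation.** We apply the Modica–Mortola inequality to $(I+s\nabla\xi)\nabla u_\varepsilon$ and pass to the limit by lower semicontinuity. This gives a quadratic polynomial in $s$ that is nonnegative on $\mathbb R$. Its constant term is the loss of energy, and its linear coefficient is the error in the curvature equation. If the first vanishes, so does the second. None of the four steps in part 3 is needed, nor is Reshetnyak's theorem.

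**The flux selects the subsequence.** Once the fluxes converge weakly, the continuity equation determines the limit of $u_\varepsilon(t)$ at almost every time. So we need no equicontinuity estimate, no compactness theorem in time, and no optimal transport. Truncating the flux keeps the argument in $L^2$ and replaces part 2.

The proof also gives slightly more than [KL]. The second-moment hypothesis is dropped, and estimate (2) below holds without any assumption of energy convergence. The existence of solutions for fixed $\varepsilon$ is a separate result [KL, Theorem 3.1], which is neither used nor reproved here.

The inequality behind (4) is due to Modica and Mortola [MM]. Upgrading weak convergence by a spatial gradient bound is the standard idea behind Aubin–Lions lemmas, and the use of equal masses in Step 2 is Scheffé's argument. Obtaining a derivative from a family of bounds that is sharp at one parameter value is a classical device, familiar from Griffiths' lemma in statistical mechanics. I have not seen it applied to this problem.

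## 2. The theorem

Fix $d\ge2$ and $0<T<\infty$. Let $Q=\mathbb R^d\times(0,T)$, and write $\int$ and $\iint$ for integrals over $\mathbb R^d$ and $Q$. Matrices carry the operator norm. Set
$$
e_\varepsilon(u)=\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u),\qquad E_\varepsilon(u)=\int e_\varepsilon(u),\qquad \mathbf T_\varepsilon=e_\varepsilon(u_\varepsilon)I-\varepsilon\nabla u_\varepsilon\otimes\nabla u_\varepsilon .
$$
For a set $\Omega$ of finite perimeter $P(\Omega)$, let $\partial^*\Omega$ be its reduced boundary and $\nu$ its outer normal.

In both definitions below, the conditions are required for all $\zeta\in C_c^1(\mathbb R^d\times[0,T))$, all $\xi\in C^1_c(Q;\mathbb R^d)$ with $\operatorname{div}\xi=0$, and almost all $t\in(0,T)$.

**Weak solutions of the Cahn–Hilliard equation.** The datum $u_{\varepsilon,0}$ and almost all $u_\varepsilon(t)$ are probability densities of finite energy, and
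$$
\int u_{\varepsilon,0}\,\zeta(\cdot,0)+\iint\big(u_\varepsilon\partial_t\zeta+j_\varepsilon\cdot\nabla\zeta\big)=0,\tag{CH1}
$$
$$
\iint j_\varepsilon\cdot\xi=-\iint\mathbf T_\varepsilon:\nabla\xi=\iint\varepsilon\,\nabla u_\varepsilon\cdot\nabla\xi\,\nabla u_\varepsilon,\tag{CH2}
$$
$$
E_\varepsilon(u_\varepsilon(t))+\int_0^t\!\!\int\frac{|j_\varepsilon|^2}{u_\varepsilon}\le E_\varepsilon(u_{\varepsilon,0}).\tag{CH3}
$$
Here $0/0=0$, and $j_\varepsilon=0$ almost everywhere on $\{u_\varepsilon=0\}$. The definition in [KL] also prescribes $\iint j_\varepsilon\cdot\xi$ when $\operatorname{div}\xi\neq0$. We do not need that.

**Weak solutions of the Hele–Shaw flow.** The sets $\Omega(t)$, $t\in[0,T]$, have finite perimeter, $j\in L^2(Q;\mathbb R^d)$, and with $\chi(x,t)=\chi_{\Omega(t)}(x)$,
$$
\int\chi_{\Omega_0}\,\zeta(\cdot,0)+\iint\big(\chi\,\partial_t\zeta+\chi j\cdot\nabla\zeta\big)=0,\tag{HS1}
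$$
$$
\mathcal R(\xi):=\iint\chi j\cdot\xi+\sigma\int_0^T\!\!\int_{\partial^*\Omega(t)}\big(\operatorname{div}\xi-\nu\cdot\nabla\xi\,\nu\big)\,d\mathcal H^{d-1}dt=0,\tag{HS2}
$$
$$
\sigma P(\Omega(t))+\int_0^t\!\!\int\chi|j|^2\le\sigma P(\Omega_0).\tag{HS3}
$$
These are the notions of [KL], with a sign and a factor $\sigma$ corrected. The proof works for either sign; see Section 4.

**Theorem.** *Let $(u_\varepsilon,j_\varepsilon)$ be weak solutions of the Cahn–Hilliard equation, with $\varepsilon\to0$ along a sequence. Assume that*
$$
u_{\varepsilon,0}\to\chi_{\Omega_0}\ \text{ in }L^1(\mathbb R^d),\qquad E_\varepsilon(u_{\varepsilon,0})\to\sigma P(\Omega_0)<\infty.\tag{1}
$$
*Then there are a subsequence, sets of finite perimeter $(\Omega(t))_{t\in[0,T]}$, and $j\in L^2(Q;\mathbb R^d)$ with the following properties.*

**(i)** *$u_\varepsilon(t)\to\chi_{\Omega(t)}$ in $L^1(\mathbb R^d)$ for almost every $t$, and $u_\varepsilon\to\chi$ in $L^1(Q)$.*

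**(ii)** *$j_\varepsilon\overset{\ast}{\rightharpoonup}\chi j$ as Radon measures, and (HS1) and (HS3) hold.*

**(iii)** *Put*
$$
\mathcal E=\liminf_{\varepsilon\to0}\int_0^TE_\varepsilon(u_\varepsilon(t))\,dt,\qquad\mathcal P=\sigma\int_0^TP(\Omega(t))\,dt.
$$
*Then $\mathcal P\le\mathcal E<\infty$, and every divergence-free $\xi\in C_c^1(Q;\mathbb R^d)$ satisfies*
$$
|\mathcal R(\xi)|\le2\|\nabla\xi\|_\infty\sqrt{\mathcal E(\mathcal E-\mathcal P)}.\tag{2}
$$
*In particular, if $\limsup_{\varepsilon\to0}\int_0^TE_\varepsilon(u_\varepsilon(t))\,dt\le\mathcal P$, then $(\Omega,j)$ is a weak solution of the Hele–Shaw flow.*

Besides integration theory and the chain rule, the proof uses only the following textbook facts.

- A bounded sequence in $L^2$ has a weakly convergent subsequence, and the norm is weakly lower semicontinuous.
- A bounded sequence in $W^{1,1}_{\rm loc}(\mathbb R^d)$ is precompact in $L^1_{\rm loc}(\mathbb R^d)$ (Rellich).
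- The total variation of vector measures is lower semicontinuous under weak-$\ast$ convergence.
- For a set of finite perimeter, $D\chi_\Omega=-\nu\,\mathcal H^{d-1}|_{\partial^*\Omega}$. This only translates the result into the notation of (HS2).

## 3. Proof

### Step 0. Pointwise inequalities and bounds

Let $h(r)=3r^2-2r^3$ on $[0,1]$ and $h(r)=1$ for $r\ge1$. Then $h$ is $C^1$, $0\le h\le1$, and $0\le\sigma h'\le\sqrt{2W}$. Put $w_\varepsilon=h(u_\varepsilon)$. The difference $h(r)-r$ equals $r(1-r)(2r-1)$ on $[0,1]$ and $1-r$ for $r\geq 1$, so
$$
|w_\varepsilon-u_\varepsilon|\le u_\varepsilon|1-u_\varepsilon|.\tag{3}
$$
For every matrix $A$, the chain rule and Young's inequality give
$$
\begin{aligned}
\sigma|(I+A)\nabla w_\varepsilon|&\le\frac\varepsilon2|(I+A)\nabla u_\varepsilon|^2+\frac1\varepsilon W(u_\varepsilon)\\
&\le(1+|A|^2)\,e_\varepsilon(u_\varepsilon)+\varepsilon\,\nabla u_\varepsilon\cdot A\nabla u_\varepsilon .
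\end{aligned}\tag{4}
$$

Let $M=\sup_\varepsilon E_\varepsilon(u_{\varepsilon,0})<\infty$. By (CH3), and by (4) with $A=0$, for almost every $t$ we have
$$
\int u_\varepsilon(t)^2(1-u_\varepsilon(t))^2\le4\varepsilon M,\qquad\sigma\int|\nabla w_\varepsilon(t)|\le E_\varepsilon(u_\varepsilon(t))\le M.\tag{5}
$$
In particular $\mathcal E\le TM$. Let $g_\varepsilon=j_\varepsilon/\sqrt{u_\varepsilon}$. By (CH3) and the Cauchy–Schwarz inequality,
$$
\iint|g_\varepsilon|^2\le M,\qquad\iint|j_\varepsilon|\le\sqrt{TM}.\tag{6}
$$

### Step 1. The subsequence

The truncated fluxes $J_\varepsilon=\min\{1,\sqrt{u_\varepsilon}\}\,g_\varepsilon$ are bounded in $L^2(Q)$. Choose a subsequence along which
$$
J_\varepsilon\rightharpoonup j\quad\text{in }L^2(Q;\mathbb R^d).
$$
This is the subsequence in the theorem. We have
$$
|j_\varepsilon-J_\varepsilon|=(\sqrt{u_\varepsilon}-1)_+|g_\varepsilon|\le u_\varepsilon|1-u_\varepsilon|\,|g_\varepsilon|,
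$$
so (5) and (6) give $\iint|j_\varepsilon-J_\varepsilon|\le2M\sqrt{\varepsilon T}$. Hence
$$
\iint j_\varepsilon\cdot\psi\to\iint j\cdot\psi\quad\text{for all bounded measurable $\psi$ with bounded support.}\tag{7}
$$

### Step 2. Proof of (i)

Testing (CH1) with products $\varphi(x)\theta(t)$ shows that, for almost every $t$,
$$
\int u_\varepsilon(t)\,\varphi=\int u_{\varepsilon,0}\,\varphi+\int_0^t\!\!\int j_\varepsilon\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^1_c(\mathbb R^d).\tag{8}
$$
The exceptional set can be taken independent of $\varphi$, because countably many $\varphi$ are dense in the $C^1$ norm. Call $t\in(0,T)$ *good* if $u_\varepsilon(t)$ is a probability density and (CH3), (5) and (8) hold, for every $\varepsilon$ in the sequence. Almost every $t$ is good. Fix a good $t$.

*Local convergence.* By (5) and Rellich's theorem, $w_\varepsilon(t)$ is precompact in $L^1_{\rm loc}$. By (3) and (5), $u_\varepsilon(t)-w_\varepsilon(t)\to0$ in $L^2$. The right side of (8) converges by (1) and (7), so there is only one cluster point. Thus $u_\varepsilon(t)$ and $w_\varepsilon(t)$ converge in $L^1_{\rm loc}$ to the same limit. By the first bound in (5), this limit takes only the values $0$ and $1$. Call it $\chi_{\Omega(t)}$.

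*Perimeter.* The gradients $\nabla w_\varepsilon(t)$ are bounded in $L^1$ and converge in distributions. Hence $\Omega(t)$ has finite perimeter, and $\nabla w_\varepsilon(t)\overset{\ast}{\rightharpoonup}D\chi_{\Omega(t)}$ as measures. This convergence is preserved under multiplication by any bounded continuous matrix field $B$. Lower semicontinuity of the total variation gives
$$
\int_{\partial^*\Omega(t)}|B\nu|\,d\mathcal H^{d-1}\le\liminf_{\varepsilon\to0}\int|B\nabla w_\varepsilon(t)|.\tag{9}
$$

*Global convergence.* Choose $\eta\in C_c^1(\mathbb R^d;[0,1])$ equal to $1$ on the unit ball, and take $\varphi=\eta(\cdot/\rho)$ in (8). By (6), the flux term is at most $\|\nabla\eta\|_\infty\sqrt{TM}/\rho$ in absolute value. Letting $\varepsilon\to0$ and then $\rho\to\infty$ gives $|\Omega(t)|=|\Omega_0|=1$. So $u_\varepsilon(t)$ and $\chi_{\Omega(t)}$ have the same mass, and
$$
\int|u_\varepsilon(t)-\chi_{\Omega(t)}|=2\int_{\Omega(t)}(1-u_\varepsilon(t))_+\to0 .
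$$
Indeed, the last integrand is at most $1$, it tends to $0$ in $L^1$ on bounded subsets of $\Omega(t)$, and $|\Omega(t)|<\infty$.

Put $\Omega(t)=\Omega_0$ at the remaining times. The distances above are at most $2$, so dominated convergence in $t$ gives $u_\varepsilon\to\chi$ in $L^1(0,T;L^1(\mathbb R^d))=L^1(Q)$.

### Step 3. Proof of (ii)

By Cauchy–Schwarz,
$$
\iint(1-\chi)|J_\varepsilon|\le\iint(1-\chi)\sqrt{u_\varepsilon}\,|g_\varepsilon|\le\Big(M\iint|u_\varepsilon-\chi|\Big)^{1/2}\to0 .
$$
Since $(1-\chi)J_\varepsilon\rightharpoonup(1-\chi)j$ in $L^2$, it follows that $j=\chi j$. Now (6) and (7) give $j_\varepsilon\overset{\ast}{\rightharpoonup}\chi j$. By (1), (i) and (7), equation (CH1) passes to the limit and yields (HS1).

For good $t$, use (9) with $B=I$, the second bound in (5), and $|J_\varepsilon|\le|g_\varepsilon|$. Together with (CH3) and (1), they give
$$
\sigma P(\Omega(t))+\int_0^t\!\!\int|j|^2\le\liminf_{\varepsilon\to0}\Big(E_\varepsilon(u_\varepsilon(t))+\int_0^t\!\!\int|g_\varepsilon|^2\Big)\le\sigma P(\Omega_0).
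$$
This is (HS3).

### Step 4. Proof of (iii)

Let $\xi\in C^1_c(Q;\mathbb R^d)$ be divergence-free, let $L=\|\nabla\xi\|_\infty$, and let $s\in\mathbb R$. Put $B=I+s\nabla\xi$. Since $1+s\,\nu\cdot\nabla\xi\,\nu=\nu\cdot B\nu\le|B\nu|$, we have
$$
\begin{aligned}
&\mathcal P+s\,\sigma\int_0^T\!\!\int_{\partial^*\Omega(t)}\nu\cdot\nabla\xi\,\nu\;d\mathcal H^{d-1}dt\\
&\qquad\le\liminf_{\varepsilon\to0}\iint\sigma|B\nabla w_\varepsilon|&&\text{by (9) and Fatou's lemma}\\
&\qquad\le\liminf_{\varepsilon\to0}\Big((1+s^2L^2)\iint e_\varepsilon(u_\varepsilon)+s\iint j_\varepsilon\cdot\xi\Big)&&\text{by (4) and (CH2)}\\
&\qquad=(1+s^2L^2)\,\mathcal E+s\iint\chi j\cdot\xi&&\text{by (ii).}
\end{aligned}
$$
As $\operatorname{div}\xi=0$, this says that
$$
0\le(\mathcal E-\mathcal P)+s\,\mathcal R(\xi)+s^2L^2\mathcal E\qquad\text{for all }s\in\mathbb R.
$$
Taking $s=0$ gives $\mathcal P\le\mathcal E$. The discriminant must be nonpositive, which is (2). Under the energy convergence hypothesis we have $\mathcal E=\mathcal P$, so $\mathcal R(\xi)=0$. This is (HS2), and the proof is complete. $\qquad\blacksquare$

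## 4. Notes on the definitions

**Sign and surface tension.** For smooth solutions, $\operatorname{div}\mathbf T_\varepsilon=\mu_\varepsilon\nabla u_\varepsilon$, so $j_\varepsilon=\operatorname{div}\mathbf T_\varepsilon-\nabla(u_\varepsilon\mu_\varepsilon)$. This gives the sign in (CH2). Likewise, $j=-\nabla p$ and $p=\sigma H$ give (HS2).

The arXiv version of [KL] prints both identities with the opposite sign. For that convention, replace $j_\varepsilon,j$ by $-j_\varepsilon,-j$ in Step 4, the only step that uses (CH2). That version also omits $\sigma$ from its statement of (HS2), although $\sigma$ appears in its classical formulation and in the limit of $\mathbf T_\varepsilon$ that its proof computes.

**Unit mass.** As in [KL], we treat $u_\varepsilon(t)$ as a probability density. This is automatic for nonnegative solutions. By (8) and Cauchy–Schwarz, the bounded function $m_\rho(t)=\int u_\varepsilon(t)\,\eta(\cdot/\rho)^2$ satisfies
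$$
\Big|m_\rho(t)-\int u_{\varepsilon,0}\,\eta(\cdot/\rho)^2\Big|\le C\rho^{-1}\|m_\rho\|_\infty^{1/2}.
$$
Hence $\|m_\rho\|_\infty$ stays bounded and $m_\rho(t)\to1$ as $\rho\to\infty$.

**Measurability.** The time integrals of surface integrals above are well defined. For good $t$, the quantity $\int_{\partial^*\Omega(t)}|(I+s\nabla\xi)\nu|\,d\mathcal H^{d-1}$ is the supremum of $\lim_\varepsilon\int\psi\cdot(I+s\nabla\xi)\nabla w_\varepsilon(t)$ over a countable dense family of $\psi\in C_c(\mathbb R^d;\mathbb R^d)$ with $|\psi|\le1$. It is therefore measurable in $t$. Its value at $s=0$ is $P(\Omega(t))$, and its derivative there is $\int_{\partial^*\Omega(t)}\nu\cdot\nabla\xi\,\nu\,d\mathcal H^{d-1}$.
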